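\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\pG}{\partial G}
\newcommand{\om}{\omega}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Short proofs for first passage percolation on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Basu and Mj on first passage percolation on a Cayley graph of a hyperbolic group. The velocity exists and is constant in almost every boundary direction, geodesic rays have directions, rays with a fixed direction coalesce, and the variance of the passage time is of the order of the word distance. The weights are assumed only to have no atoms and some exponential moment. The proofs use no automatic structure, no coarse-graining and no hyperplanes, and they treat all weight distributions at once.
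\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

In first passage percolation (FPP), introduced by Hammersley and Welsh \cite{HW}, the edges of a graph receive i.i.d.\ random lengths, and one studies the resulting metric $T$ and its geodesics. Work on hyperbolic graphs began with Benjamini and Zeitouni \cite{BZ} and Benjamini and Tessera \cite{BT}. The basic theory for a Cayley graph of a hyperbolic group $G$ was then established by Basu and Mj \cite{BM}; see \cite{BM24} for a continuation and \cite{BM26} for a recent survey.

The purpose of this paper is to simplify that theory. There are four main results in \cite{BM}. We prove all of them in full, without using any result of \cite{BM}. We list them informally, saying in each case how the proof compares with earlier ones and which ideas are borrowed.

\begin{enumerate}
\item {\bf Velocity} (Theorem \ref{t:vel}; \cite[Theorem 5.1]{BM}). Along a word geodesic ray $(x_n)$ in Patterson--Sullivan almost every direction, $\E T(1,x_n)/n$ converges to a constant.

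The proof in \cite{BM} uses Cannon's automaton, the Markov chain of Calegari and Fujiwara \cite{CF}, frequencies of words, approximation of geodesics in cylinders, and coarse-graining. An alternative that applies Kingman's theorem to the Markov chain is sketched in \cite[Appendix B]{BM}. The shortest complete route known to us is the law of large numbers for subadditive functions of Cantrell and Sert \cite[Theorem 1.9]{CS}. They apply Kingman's theorem to Parry measures on components of the automaton, and compare these with the Patterson--Sullivan measure. Invariant measures can also be obtained by constructing a geodesic flow for $G$ \cite{BF,Tan}.

We also use Kingman's theorem and, as in \cite{BM}, ergodicity of the boundary action. The simplification is that the invariant measure comes from a single count: deleting the first $k$ letters of a geodesic word is a map whose fibres are no larger than the sphere of radius $k$. Averaging over $k$, as is done on the automaton in \cite[Lemma 4.19]{CF}, then finishes the construction.

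\item {\bf Linear variance} (Theorem \ref{t:var}; \cite[Theorem 8.1]{BM}). The variance of $T(x,y)$ is comparable to $d(x,y)$, as conjectured in \cite{BZ,BT}.

The upper bound is Kesten's argument \cite{K93}, here as in \cite{BM}. The lower bound in \cite{BM} rests on the whole coalescence construction, together with a martingale over the regions between hyperplanes. We need only that the geodesic is likely to pass near each given point of the word geodesic, a fact whose relevance was anticipated in \cite{BT}. We then add up the contributions of single edges, in the manner of Wehr--Aizenman \cite{WA} and Newman--Piza \cite{NP}.
\end{enumerate}

That fact about geodesics is Proposition \ref{p:local}. Versions of it appear in \cite{BT}, \cite[Proposition 6.3]{BM} and \cite[Proposition 2.1]{BM24}. Our proof starts from the usual count of paths \cite{K86,BT}. It replaces the analysis of projections and excursions by one convergent series, following the idea of Karlsson's lemma on the Floyd metric \cite{Kar}. The same proposition gives the remaining two results.

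\begin{enumerate}
\item[(3)] {\bf Direction of geodesic rays} (Theorem \ref{t:dir}; \cite[Theorems 6.6 and 6.7]{BM}). Every FPP geodesic ray converges to a boundary point, and every boundary point is the limit of such a ray. As in \cite{BM24}, this holds for all directions simultaneously.

\item[(4)] {\bf Coalescence} (Theorem \ref{t:coal}; \cite[Lemma 7.8 and Theorem 7.9]{BM}). The rays with a fixed direction almost surely merge.

The proof in \cite{BM} builds hyperplanes and treats three cases, according to the support of the weights. In the easiest case the weights lie in an interval $[a,b]\subset(0,\infty)$, and one makes a stretch of the word geodesic fast and its surroundings slow \cite[Lemma 7.11]{BM}. We show that this one device works for every distribution. The reason is that our estimates on geodesics can only improve when weights are replaced by values in $[a,b]$.
\end{enumerate}

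\subsection{Outline of the paper}
Section \ref{s:prel} fixes notation and states the results we quote. Beyond textbook material, these are Coornaert's theorems on growth and ergodicity, which are also used in \cite{BM}. Section \ref{s:words} constructs the invariant measure, and Section \ref{s:local} proves Proposition \ref{p:local}. The velocity theorem, in Section \ref{s:vel}, depends only on Section \ref{s:words}. Sections \ref{s:dir}, \ref{s:coal} and \ref{s:var} deduce direction, coalescence and linear variance from Section \ref{s:local}. Section \ref{s:disc} contains some remarks, and the appendix proves two standard lemmas.

\section{Preliminaries}\label{s:prel}

Throughout, $G$ is an infinite hyperbolic group, $S\not\ni1$ is a finite symmetric generating set, and $\Gamma$ is the undirected Cayley graph. We write $d$ for the word metric, $|g|=d(1,g)$, $G_n=\{g:|g|=n\}$, and $N_r(o)$ for the closed ball of radius $r$ about $o$. The number of edges of a path $\gamma$ is $\ell(\gamma)$. Put $D=|S|+1$. From any vertex there are at most $D^m$ paths with at most $m$ edges. In particular $|N_m(o)|\le D^m$.

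\subsection{Preliminaries on first passage percolation}
Under $\P$, the edge weights $\om(e)$ are i.i.d.\ with law $\rho$ on $[0,\infty)$. We write $X$ for a random variable with this law.

\medskip
\noindent{\bf Assumptions on $\rho$:} It has no atoms, and $\E\exp(t_0X)<\infty$ for some $t_0>0$.
\medskip

These are weaker than the assumptions of \cite{BM}, where $\rho$ is atomless and sub-Gaussian.

The weight of a path is the sum of the weights of its edges. The \emph{passage time} $T(x,y)$ is the infimum of the weights of paths from $x$ to $y$. A minimizing path is an \emph{$\om$-geodesic}, denoted $[x,y]_\om$. We check in Section \ref{s:local} that it almost surely exists and is unique. An \emph{$\om$-geodesic ray} is an infinite path $(y_k)_{k\ge0}$ all of whose finite subpaths are $\om$-geodesics.

\subsection{Preliminaries on hyperbolic groups}
Let
\[
\langle x,y\rangle_o=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big).
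\]
Hyperbolicity means that there is $\delta>0$ with $\langle x,z\rangle_o\ge\min\{\langle x,y\rangle_o,\langle y,z\rangle_o\}-\delta$ for all vertices $o,x,y,z$. Applying this twice gives
\begin{equation}\label{e:hyp}
\langle x,w\rangle_o\ge\min\{\langle x,y\rangle_o,\langle y,z\rangle_o,\langle z,w\rangle_o\}-2\delta .
\end{equation}

We use the following standard facts about the Gromov boundary $\pG$ \cite[Chapter III.H.3]{BH}. The space $\widehat G=G\cup\pG$ is compact and metrizable. For any base point $o$, a sequence $(y_n)$ in $G$ converges to a point of $\pG$ if and only if $\langle y_m,y_n\rangle_o\to\infty$ as $m,n\to\infty$. If $z_n\to\xi\in\pG$, then $y_n\to\xi$ if and only if $\langle y_n,z_n\rangle_o\to\infty$. Every $\xi\in\pG$ is the limit of a word geodesic ray from $1$. If $(x_n)$ and $(y_n)$ are word geodesic rays with the same limit, then $\sup_n d(x_n,y_n)$ is finite. By \eqref{e:hyp}, it is at most $4\delta$ when $x_0=y_0$.

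The next lemma is the chain inequality used to construct visual metrics. Its proof goes back to Frink \cite{Fr} and is recalled in the appendix.

\begin{lemma}\label{l:chain}
Let $\theta=2^{-1/(2\delta)}<1$. For every vertex $o$ and every path $z_0,\dots,z_m$,
\[
\theta^{\langle z_0,z_m\rangle_o}\le 2\sum_{i=0}^m\theta^{\,d(o,z_i)-1}.
\]
\end{lemma}

Let $\lambda=\lim_n|G_n|^{1/n}$, let $\delta_g$ denote the unit mass at $g$, and set
\[
Z_N=\sum_{|g|\le N}\lambda^{-|g|},\qquad
\nu_N=\frac1{Z_N}\sum_{|g|\le N}\lambda^{-|g|}\delta_g .
\]
As in \cite{CF,BM}, the \emph{Patterson--Sullivan measure} $\nu$ is a weak limit of $\nu_N$ on $\widehat G$ along a subsequence. Any such limit will do. Submultiplicativity gives $|G_n|\ge\lambda^n$, so $Z_N\to\infty$ and $\nu$ is carried by $\pG$.

\begin{theorem}[Coornaert {\cite[\S7]{Coo}}; see also {\cite[\S4]{CF}}]\label{t:coo}
Suppose that $G$ is not virtually cyclic.
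\begin{enumerate}
\item[(a)] There is $K<\infty$ such that $|G_n|\le K\lambda^n$ for all $n\ge0$.
\item[(b)] Every $G$-invariant Borel subset of $\pG$ has $\nu$-measure $0$ or $1$.
\end{enumerate}
\end{theorem}

\subsection{Probabilistic tools}

\begin{theorem}[Kingman \cite{Kin}]\label{t:king}
Let $\sigma$ preserve a probability measure $\mu$, and let $f_n\ge0$ be integrable functions with $f_{m+n}\le f_m+f_n\circ\sigma^m$ for all $m,n\ge1$. Then $f_n/n$ converges $\mu$-almost everywhere.
\end{theorem}

Let $\om^e$ be obtained from $\om$ by replacing $\om(e)$ with an independent copy. The following are the inequalities of Bessel and of Efron and Stein; see the appendix.

\begin{lemma}\label{l:es}
For every $F\in L^2(\P)$,
\[
\sum_e\Var\big(\E[F\mid\om(e)]\big)\ \le\ \Var F\ \le\ \sum_e\E\big[(F(\om^e)-F(\om))_+^2\big].
\]
\end{lemma}

\section{Geodesic words and Patterson--Sullivan measures}\label{s:words}

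In this section $G$ is not virtually cyclic. We construct the measure to which Kingman's theorem will be applied.

Let $W\subset(S\cup\{1\})^{\N}$ consist of all infinite geodesic words in $S$, together with all finite geodesic words followed by infinitely many $1$'s. Membership is a condition on finite prefixes, so $W$ is compact. The left shift $\sigma$ maps $W$ continuously into itself. The infinite geodesic words form a closed subset $W_\infty$ with $\sigma W_\infty\subset W_\infty$. For $w\in W$ put
\[
w(n)=w_1\cdots w_n\in G,\qquad \pi(w)=\lim_{n\to\infty}w(n)\in\widehat G .
\]
The map $\pi$ is continuous. Indeed, finite words are isolated in $W$, and two geodesic words with a common prefix of length $n$ have endpoints whose Gromov product at $1$ is at least $n$.

\begin{prop}\label{p:mu}
There is a $\sigma$-invariant Borel probability measure $\mu$ on $W_\infty$ such that $\pi_*\mu\le K\nu$.
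\end{prop}

\begin{proof}
For each $g\in G$ choose any geodesic word $w^g\in W$ representing $g$, and let
\[
\eta_N=\frac1{Z_N}\sum_{|g|\le N}\lambda^{-|g|}\delta_{w^g}.
\]
Pass to a subsequence along which $\nu_N\to\nu$ and $\eta_N$ converges weakly to a probability measure $\eta$ on $W$.

Fix $k\ge0$ and a continuous function $f\ge0$ on $\widehat G$. If $|g|<k$, then $\pi(\sigma^kw^g)=1$. If $|g|\ge k$ and $u=\pi(\sigma^kw^g)$, then $|g|=|u|+k$ and $g\in G_ku$. So a given $u$ comes from at most $|G_k|$ such elements $g$, each with $\lambda^{-|g|}=\lambda^{-k}\lambda^{-|u|}$. Hence
\[
\int f\circ\pi\circ\sigma^k\,d\eta_N\ \le\ \frac{Z_k}{Z_N}f(1)+|G_k|\lambda^{-k}\int f\,d\nu_N .
\]
Letting $N\to\infty$ and using Theorem \ref{t:coo}(a), we obtain
\[
\int f\circ\pi\;d(\sigma^k_*\eta)\le K\int f\,d\nu\qquad\text{for all }k\ge0 .
\]
Let $\mu$ be a weak limit point of $\frac1n\sum_{k<n}\sigma^k_*\eta$. It is $\sigma$-invariant because $\sigma$ is continuous, and it satisfies $\int f\circ\pi\,d\mu\le K\int f\,d\nu$ for every continuous $f\ge0$. Thus $\pi_*\mu\le K\nu$. Since $\nu(G)=0$, the measure $\mu$ is carried by $W_\infty$.
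\end{proof}

\section{Localizing FPP geodesics}\label{s:local}

This section shows that if $o$ is near a word geodesic from $x$ to $y$, then $[x,y]_\om$ also passes near $o$. The distance is controlled by a random radius $R_o$ that does not depend on $x$ and $y$.

Since $\rho$ has no atoms, we can fix numbers
\begin{equation}\label{e:ab}
0<a<a'<b'<b\qquad\text{with}\qquad\rho([a,a'])>0,\quad\rho([b',b])>0 .
\end{equation}
Since $X>0$ almost surely, we can then fix an integer $\kappa\ge1$ so large that
\begin{equation}\label{e:kappa}
\E\exp\big(t_0(\max\{X,b\}-\kappa)\big)\le\frac1{2D^2},\qquad
\E\exp\big(1-\kappa\min\{X,a\}\big)\le\frac1{2D^2}.
\end{equation}

\begin{defn}\label{d:R}
For a vertex $o$, let $R_o=R_o(\om)$ be the least integer $R\ge1$ such that, for every integer $m\ge R$ and every self-avoiding path $\gamma$ starting in $N_m(o)$,
\begin{align}
\sum_{e\in\gamma}\max\{\om(e),b\}&\le\kappa m&&\text{if }\ell(\gamma)\le m,\label{e:up}\\
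\sum_{e\in\gamma}\min\{\om(e),a\}&\ge m/\kappa&&\text{if }\ell(\gamma)=m.\label{e:low}
\end{align}
Put $R_o=\infty$ if there is no such $R$.
\end{defn}

The truncations at $a$ and $b$ are there for part (b) of the next lemma, which is used only for coalescence.

\begin{lemma}\label{l:R}
Let $o$ be a vertex.
\begin{enumerate}
\item[(a)] $\P(R_o>R)\le2^{2-R}$ for every integer $R\ge0$. In particular $\E R_o\le8$.
\item[(b)] Replacing any of the weights by values in $[a,b]$ does not increase $R_o$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $m$ there are at most $D^{2m}$ paths to consider. For each of them, Markov's inequality and \eqref{e:kappa} show that \eqref{e:up} fails with probability at most $(2D^2)^{-m}$, and likewise for \eqref{e:low}. Hence $\P(R_o>R)\le\sum_{m\ge R}2\cdot2^{-m}$, which is (a).

A weight in $[a,b]$ contributes the least possible amount, $b$, to \eqref{e:up}. It contributes the greatest possible amount, $a$, to \eqref{e:low}. This gives (b).
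\end{proof}

Let $\Omega_0$ be the event that every $R_o$ is finite, all weights are positive, and distinct finite sets of edges have distinct total weights. Then $\P(\Omega_0)=1$. On $\Omega_0$, by \eqref{e:low}, only finitely many self-avoiding paths from a given vertex have weight below a given bound. So $[x,y]_\om$ exists, is unique and is self-avoiding, for all $x$ and $y$.

\begin{lemma}\label{l:len}
Let $\om\in\Omega_0$ and let $r\ge R_o$ be an integer. If $u,v\in N_r(o)$, then $\ell([u,v]_\om)\le2\kappa^2r$.
\end{lemma}

\begin{proof}
Applying \eqref{e:up} to word geodesics from $o$ to $u$ and to $v$ gives $T(u,v)\le2\kappa r$. Let $m=\ell([u,v]_\om)$. If $m<r$ we are done. Otherwise \eqref{e:low} gives $m/\kappa\le T(u,v)$.
\end{proof}

\begin{prop}\label{p:local}
For every $C\ge0$ there is a non-random integer $r(C)\ge1$ with the following property. If $\om\in\Omega_0$ and $\langle x,y\rangle_o\le C$, then $[x,y]_\om$ meets $N_r(o)$, where $r=\max\{R_o,r(C)\}$.
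\end{prop}

\begin{proof}
Suppose that $[x,y]_\om$ misses $N_r(o)$. For each integer $s>r$, it has at most $2\kappa^2s+1$ vertices at distance $s$ from $o$, by Lemma \ref{l:len} applied to the first and last of them. Lemma \ref{l:chain} gives
\[
\theta^C\le\theta^{\langle x,y\rangle_o}\le2\sum_{s>r(C)}(2\kappa^2s+1)\,\theta^{s-1}.
\]
The series converges, so this is false once $r(C)$ is large enough.
\end{proof}

\section{Velocity}\label{s:vel}

For $\xi\in\pG$ and a word geodesic ray $(x_n)$ converging to $\xi$, put
\[
\overline v(\xi)=\limsup_{n\to\infty}\frac{\E T(x_0,x_n)}n,\qquad
\underline v(\xi)=\liminf_{n\to\infty}\frac{\E T(x_0,x_n)}n .
\]
When these agree, their common value is the \emph{velocity} $v(\xi)$.

\begin{theorem}\label{t:vel}
There is a constant $v$ such that, for $\nu$-almost every $\xi\in\pG$, the velocity $v(\xi)$ exists and equals $v$.
\end{theorem}

We use only that $\E T$ is a left-invariant pseudometric on $G$ with $\E T(x,y)\le d(x,y)\,\E X$. Write $\varphi(g)=\E T(1,g)$. Then $\varphi(gh)\le\varphi(g)+\varphi(h)$ and $\varphi(g^{-1})=\varphi(g)$.

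\begin{lemma}\label{l:inv}
The functions $\overline v$ and $\underline v$ do not depend on the choice of ray. They are $G$-invariant and Borel measurable.
\end{lemma}

\begin{proof}
For two word geodesic rays converging to $\xi$,
\[
|\E T(x_0,x_n)-\E T(y_0,y_n)|\le\big(d(x_0,y_0)+d(x_n,y_n)\big)\E X,
\]
which is bounded in $n$. This proves the first claim. Invariance follows, since $(gx_n)$ is a word geodesic ray converging to $g\xi$.

For $g\in G_n$, the set $O(g)=\pi\{w\in W_\infty:w(n)=g\}$ is compact. So
\[
\varphi_n(\xi)=\max\{\varphi(g):g\in G_n,\ \xi\in O(g)\}
\]
is a Borel function. It differs from $\varphi(x_n)$ by at most $4\delta\,\E X$ for any word geodesic ray $(x_n)$ from $1$ to $\xi$. Hence $\overline v=\limsup\varphi_n/n$ and $\underline v=\liminf\varphi_n/n$ are Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vel}]
Suppose first that $G$ is not virtually cyclic, and take $\mu$ from Proposition \ref{p:mu}. The functions $f_n(w)=\varphi(w(n))$ on $W_\infty$ satisfy $0\le f_n\le n\,\E X$ and $f_{m+n}\le f_m+f_n\circ\sigma^m$. By Theorem \ref{t:king}, $\overline v(\pi w)=\underline v(\pi w)$ for $\mu$-almost every $w$. Therefore
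\[
1=\pi_*\mu\{\overline v=\underline v\}\le K\,\nu\{\overline v=\underline v\}.
\]
By Lemma \ref{l:inv} and Theorem \ref{t:coo}(b), each of $\overline v$ and $\underline v$ is constant $\nu$-almost everywhere. They agree on a set of positive measure, so the two constants are equal.

Suppose now that an element $g$ generates a subgroup of finite index. By Fekete's lemma, $\varphi(g^k)/|k|\to\alpha$ and $|g^k|/|k|\to\tau$ as $|k|\to\infty$, for some $\alpha$ and $\tau$. We have $\tau>0$, since a subgroup of finite index is undistorted. Every vertex is within a uniformly bounded distance of a power of $g$, so $v(\xi)=\alpha/\tau$ for every $\xi$.
\end{proof}

\section{Direction of $\om$-geodesic rays}\label{s:dir}

An $\om$-geodesic ray $(y_k)$ has \emph{direction} $\xi\in\pG$ if $y_k\to\xi$. For $\om\in\Omega_0$ such a ray leaves every finite set, so this is the same as saying that $\xi$ is its only accumulation point in $\pG$.

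\begin{theorem}\label{t:dir}
The following hold for every $\om\in\Omega_0$ and every vertex $o$.
\begin{enumerate}
\item[(a)] Every $\om$-geodesic ray from $o$ has a direction.
\item[(b)] If $z_n\to\xi\in\pG$, then the paths $[o,z_n]_\om$ have subsequential limits, and each such limit is an $\om$-geodesic ray with direction $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $C$, let $r=\max\{R_o,r(C)\}$. By Lemma \ref{l:len}, an $\om$-geodesic starting at $o$ does not visit $N_r(o)$ after step $2\kappa^2r$. By Proposition \ref{p:local}, any two vertices $y,z$ that it visits after this step satisfy $\langle y,z\rangle_o>C$. Since $C$ is arbitrary, (a) follows.

In (b), subsequential limits exist because $\Gamma$ is locally finite, and they are $\om$-geodesic rays. Let $(y_k)$ be one. For each $k$, choose $n_k\ge k$ such that $[o,z_{n_k}]_\om$ begins with $y_0,\dots,y_k$. By the first paragraph, $\langle y_k,z_{n_k}\rangle_o\to\infty$. Hence $y_k\to\xi$.
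\end{proof}

\section{Coalescence}\label{s:coal}

Two rays \emph{coalesce} if they coincide from some common vertex on.

\begin{theorem}\label{t:coal}
Fix $\xi\in\pG$. Almost surely, each vertex is the starting point of exactly one $\om$-geodesic ray with direction $\xi$, and any two of these rays coalesce.
\end{theorem}

Fix a word geodesic ray $(x_i)$ from $1$ to $\xi$. We define an event that forces the rays through $x_i$. Given an integer $R\ge r(2\delta)$, choose integers
\[
M>\frac{4bR}{b'-a'},\qquad L=M+R+2\kappa^2(2M+R).
\]
Note that $M>R$. For $i\ge L$, let $P_i$ be the path $x_{i-L},\dots,x_{i+L}$, and let $\mathcal E_i$ be the set of edges with both ends in $N_L(x_i)$. Let $H_i$ be the event that the edges of $P_i$ have weights in $[a,a']$ and all other edges of $\mathcal E_i$ have weights in $[b',b]$. Put
\[
A_i=H_i\cap\{R_{x_{i-M}}\le R\}\cap\{R_{x_{i+M}}\le R\}.
\]

\begin{lemma}\label{l:force}
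Let $\om\in\Omega_0\cap A_i$, and let $o$ be a vertex with $|o|+2\delta<i-M$. Then every $\om$-geodesic ray from $o$ with direction $\xi$ passes through $x_i$.
\end{lemma}

\begin{lemma}\label{l:io}
With probability at least $1-2^{3-R}$, infinitely many of the $A_i$ occur.
\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem \ref{t:coal}]
The rays exist by Theorem \ref{t:dir}. Since $R$ can be arbitrarily large in Lemma \ref{l:io}, almost surely there is an $R$ for which infinitely many $A_i$ occur. By Lemma \ref{l:force}, any two $\om$-geodesic rays with direction $\xi$ then share infinitely many vertices. Let $z$ be one of them. There are common vertices $z'$ arbitrarily far beyond $z$ on both rays, and both rays follow the unique geodesic $[z,z']_\om$. So they coincide from $z$ on. If they have the same starting point, we may take $z$ to be that point, which gives uniqueness.
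\end{proof}

\begin{proof}[Proof of Lemma \ref{l:force}]
Let $(y_n)$ be the ray. For $j=i\pm M$ and $n\ge j$, \eqref{e:hyp} gives
\[
0=\langle1,x_n\rangle_{x_j}\ge\min\{\langle1,o\rangle_{x_j},\langle o,y_n\rangle_{x_j},\langle y_n,x_n\rangle_{x_j}\}-2\delta .
\]
The first term in the minimum is at least $j-|o|>2\delta$, and the third tends to infinity with $n$. So $\langle o,y_n\rangle_{x_j}\le2\delta$ for large $n$. By Proposition \ref{p:local}, the ray contains vertices $u\in N_R(x_{i-M})$ and $v\in N_R(x_{i+M})$. It therefore contains $[u,v]_\om$. By Lemma \ref{l:len} with centre $x_{i-M}$ and radius $2M+R$, this path has at most $2\kappa^2(2M+R)$ edges. Hence it lies in $N_L(x_i)$, where the weights are prescribed by $H_i$.

Suppose that $[u,v]_\om$ avoids $x_i$. Removing $x_i$ splits $P_i$ into a left half, with indices below $i$, and a right half. Since $M>R$, the vertex $u$ is not in the right half. Going along $[u,v]_\om$ from $u$ to $v$, choose vertices $p,q$ and indices $j<i<k$ as follows.
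\begin{itemize}
\item Let $p=x_j$ be the last vertex in the left half. If there is none, put $p=u$ and $j=i-M$.
\item Let $q=x_k$ be the first vertex after $p$ in the right half. If there is none, put $q=v$ and $k=i+M$.
\end{itemize}
The subpath $[p,q]_\om$ avoids $x_i$ and has at most one vertex in each half. So it uses no edge of $P_i$, and all its edges have weight at least $b'$. Let $s=d(p,x_j)+d(q,x_k)\le2R$. Compare $[p,q]_\om$ with the path that follows a word geodesic from $p$ to $x_j$, then $P_i$ up to $x_k$, and then a word geodesic to $q$. This path also lies in $N_L(x_i)$, so
\[
b'(k-j-s)\le T(p,q)\le a'(k-j)+bs .
\]
Hence $(b'-a')(k-j)\le2bs$. If $s=0$, this is impossible. If $s>0$, then $j=i-M$ or $k=i+M$, so $k-j>M$. This gives $(b'-a')M\le4bR$, contrary to the choice of $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:io}]
The probability $\beta=\P(H_i)$ is positive by \eqref{e:ab}. It does not depend on $i$, because $|\mathcal E_i|$ does not.

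We can sample from $\P(\,\cdot\mid H_i)$ by first sampling $\om$ from $\P$ and then overwriting the weights on $\mathcal E_i$ with an independent sample from their law given $H_i$. The new weights lie in $[a,b]$. So Lemma \ref{l:R} gives, for every vertex $z$,
\[
\P(R_z>R\mid H_i)\le\P(R_z>R)\le2^{2-R}.
\]
Therefore $\P(H_i\setminus A_i)\le2^{3-R}\beta$.

The events $H_{3Ln}$, $n\ge1$, depend on disjoint sets of edges, so they are independent. Let $B$ be the event that only finitely many $A_i$ occur. By the strong law of large numbers, almost surely on $B$,
\[
\frac1N\sum_{n=1}^N\mathbf 1_{H_{3Ln}\setminus A_{3Ln}}\longrightarrow\beta .
\]
Fatou's lemma now gives $\beta\,\P(B)\le2^{3-R}\beta$.
\end{proof}

\section{Linear growth of variance}\label{s:var}

\begin{theorem}\label{t:var}
There are constants $0<C_1<C_2<\infty$, depending only on $\Gamma$ and $\rho$, such that for all vertices $x,y$,
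\[
C_1\,d(x,y)\le\Var T(x,y)\le C_2\,d(x,y).
\]
In particular, $C_1n\le\Var T(1,x_n)\le C_2n$ along every word geodesic ray $(x_n)$ from $1$.
\end{theorem}

Let $n=d(x,y)\ge1$. Write $T=T(x,y)$ and $\Upsilon=[x,y]_\om$. Since $T$ is at most a sum of $n$ weights, $T\in L^2(\P)$.

\medskip
\noindent{\bf Upper bound:}
Evaluating the path $\Upsilon$ in the environment $\om^e$ gives
\[
(T(\om^e)-T(\om))_+\le\om^e(e)\,\mathbf 1_{\{e\in\Upsilon\}},
\]
and the two factors on the right are independent. Lemma \ref{l:len} with centre $x$ gives $\ell(\Upsilon)\le2\kappa^2(n+R_x)$. By Lemmas \ref{l:es} and \ref{l:R}(a),
\[
\Var T\le\E[X^2]\,\E\ell(\Upsilon)\le2\kappa^2\,\E[X^2]\,(n+8)\le18\kappa^2\,\E[X^2]\,n .
\]

\medskip
\noindent{\bf Lower bound:}
We first show that an edge which $\Upsilon$ is likely to use contributes a definite amount to the variance.

\begin{lemma}\label{l:edge}
For each $p\in(0,1)$ there is $c=c(p,\rho)>0$ such that $\P(e\in\Upsilon)\ge p$ implies $\Var\big(\E[T\mid\om(e)]\big)\ge c$.
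\end{lemma}

\begin{proof}
Consider self-avoiding paths from $x$ to $y$. Let $U\in[0,\infty]$ be the infimum of the weights of those that avoid $e$. Let $V$ be the infimum of the weights of those that use $e$, with the weight of $e$ left out. Such paths exist by hypothesis, so $\E V<\infty$. The pair $(U,V)$ is independent of $\om(e)$, and with $Y=U-V$,
\[
T=\min\{U,V+\om(e)\}=V+\min\{Y,\om(e)\}.
\]
Thus $\E[T\mid\om(e)]=f(\om(e))$, where $f(t)=\E[V+\min\{Y,t\}]$.

Since $\rho$ has no atoms, there is $h$ with $\rho([0,h])=p/2$. If $e\in\Upsilon$, then $\om(e)\le Y$. So
\[
p\le\P(\om(e)\le h)+\P(Y>h),
\]
and hence $\P(Y>h)\ge p/2$. It follows that $f(t)-f(s)\ge\frac p2(t-s)$ for $0\le s\le t\le h$. If $X'$ is an independent copy of $X$, then
\[
\Var f(X)=\tfrac12\E\big[(f(X)-f(X'))^2\big]\ge\frac{p^2}8\,\E\big[(X-X')^2\mathbf 1_{\{X,X'\le h\}}\big].
\]
The right side is positive and depends only on $p$ and $\rho$.
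\end{proof}

Let $R=\max\{3,r(0)\}$, and let $z$ be one of the $n+1$ vertices of a fixed word geodesic from $x$ to $y$. Then $\langle x,y\rangle_z=0$ and $\P(R_z\le R)\ge1/2$. By Proposition \ref{p:local}, with probability at least $1/2$ the path $\Upsilon$ uses an edge with an endpoint in $N_R(z)$. There are at most $D^{R+1}$ such edges, so one of them, say $e_z$, satisfies
\[
\P(e_z\in\Upsilon)\ge p:=\frac1{2D^{R+1}} .
\]
If $e_z=e_{z'}$, then $d(z,z')\le2R+1$. So there are at least $n/(2R+2)$ distinct edges $e_z$. Lemmas \ref{l:es} and \ref{l:edge} give
\[
\Var T\ge\frac{c(p,\rho)}{2R+2}\,n .
\]
This completes the proof of Theorem \ref{t:var}.\qed

\section{Discussion}\label{s:disc}

We close with three remarks on the scope of the arguments.

The proof of Theorem \ref{t:vel} does not use independence. It applies to any non-negative weights with finite means whose joint law is $G$-invariant. Under our assumptions the velocity is also positive: by \eqref{e:low}, $T(1,x_n)\ge n/\kappa$ when $R_1\le n$, so $v\ge1/\kappa$.

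As expected in \cite{BM}, $T(1,x_n)/n\to v(\xi)$ almost surely whenever $v(\xi)$ exists and $(x_n)$ is a word geodesic ray from $1$ to $\xi$. Along $n=k^2$ this follows from Theorem \ref{t:var}, Chebyshev's inequality and the Borel--Cantelli lemma. For $k^2\le n\le(k+1)^2$, the strong law for the weights along the ray gives $T(x_{k^2},x_n)=o(k^2)$.

Finally, as in \cite{BM}, the results on direction, coalescence and variance hold on any connected hyperbolic graph of bounded degree. Their proofs used the group only to say that $\P(H_i)$ is constant. In general $\P(H_{3Ln})$ takes finitely many values, and one passes to a subsequence on which it is constant.

\appendix
\section{Proofs of two standard lemmas}

\begin{proof}[Proof of Lemma \ref{l:chain}]
The case $m=0$ is trivial. Put $q(x,y)=\theta^{\langle x,y\rangle_o}$. Then $q(x,x)\le q(x,y)$, and \eqref{e:hyp} says that
\begin{equation}\label{e:q}
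q(x,w)\le2\max\{q(x,y),q(y,z),q(z,w)\}.
\end{equation}
Let $Q=\sum_{i=1}^mq(z_{i-1},z_i)$. We show by induction on $m\ge1$ that $q(z_0,z_m)\le2Q$. Choose $k\in\{1,\dots,m\}$ such that the terms with $i<k$ sum to at most $Q/2$, and so do those with $i>k$. Clearly $q(z_{k-1},z_k)\le Q$. Also $q(z_0,z_{k-1})\le Q$: this holds by induction if $k>1$, and because $q(z_0,z_0)\le q(z_0,z_1)$ if $k=1$. In the same way $q(z_k,z_m)\le Q$. Now \eqref{e:q} gives $q(z_0,z_m)\le2Q$. The lemma follows, since $\langle z_{i-1},z_i\rangle_o\ge d(o,z_i)-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:es}]
As $e$ varies, the spaces of mean zero, square integrable functions of $\om(e)$ are mutually orthogonal. The projection of $F-\E F$ onto the one indexed by $e$ is $\E[F\mid\om(e)]-\E F$. Bessel's inequality gives the lower bound.

For a finite set $J$ of edges, let $F_J=\E[F\mid\om(e),\,e\in J]$. The Efron--Stein inequality for finitely many variables \cite[Theorem 3.1]{BLM}, followed by Jensen's inequality, gives
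\[
\Var F_J\le\frac12\sum_{e\in J}\E\big[(F_J(\om^e)-F_J(\om))^2\big]\le\frac12\sum_e\E\big[(F(\om^e)-F(\om))^2\big].
\]
Since the pair $(\om,\om^e)$ is exchangeable, the right side equals the stated upper bound. As $J$ increases to the set of all edges, $F_J\to F$ in $L^2$.
\end{proof}

\begin{thebibliography}{BLM13}

\bibitem[BF17]{BF} U.~Bader and A.~Furman, \emph{Some ergodic properties of metrics on hyperbolic groups}, arXiv:1707.02020.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem[BM22]{BM} R.~Basu and M.~Mj, \emph{First passage percolation on hyperbolic groups}, Adv. Math. 408 (2022); arXiv:1909.03427.

\bibitem[BM24]{BM24} R.~Basu and M.~Mj, \emph{Geodesic trees and exceptional directions in FPP on hyperbolic groups}, arXiv:2412.03067.

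\bibitem[BM26]{BM26} R.~Basu and M.~Mj, \emph{Random trees in hyperbolic FPP}, arXiv:2607.25567.

\bibitem[BT17]{BT} I.~Benjamini and R.~Tessera, \emph{First passage percolation on a hyperbolic graph admits bi-infinite geodesics}, Electron. Commun. Probab. 22 (2017); arXiv:1606.02449.

\bibitem[BZ12]{BZ} I.~Benjamini and O.~Zeitouni, \emph{Tightness of fluctuations of first passage percolation on some large graphs}, in Geometric aspects of functional analysis, Lecture Notes in Math. 2050, Springer, 2012.

\bibitem[CF10]{CF} D.~Calegari and K.~Fujiwara, \emph{Combable functions, quasimorphisms, and the central limit theorem}, Ergodic Theory Dynam. Systems 30 (2010).

\bibitem[Coo93]{Coo} M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem[CS22]{CS} S.~Cantrell and C.~Sert, \emph{Counting and boundary limit theorems for representations of Gromov-hyperbolic groups}, arXiv:2201.00737.

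\bibitem[Fri37]{Fr} A.~H.~Frink, \emph{Distance functions and the metrization problem}, Bull. Amer. Math. Soc. 43 (1937).

\bibitem[HW65]{HW} J.~M.~Hammersley and D.~J.~A.~Welsh, \emph{First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory}, in Bernoulli--Bayes--Laplace anniversary volume, Springer, 1965.

\bibitem[Kar03]{Kar} A.~Karlsson, \emph{Free subgroups of groups with nontrivial Floyd boundary}, Comm. Algebra 31 (2003).

\bibitem[Kes86]{K86} H.~Kesten, \emph{Aspects of first passage percolation}, in Lecture Notes in Math. 1180, Springer, 1986.

\bibitem[Kes93]{K93} H.~Kesten, \emph{On the speed of convergence in first-passage percolation}, Ann. Appl. Probab. 3 (1993).

\bibitem[Kin68]{Kin} J.~F.~C.~Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B 30 (1968).

\bibitem[NP95]{NP} C.~M.~Newman and M.~S.~T.~Piza, \emph{Divergence of shape fluctuations in two dimensions}, Ann. Probab. 23 (1995).

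\bibitem[Tan19]{Tan} R.~Tanaka, \emph{Topological flows for hyperbolic groups}, arXiv:1912.03808.

\bibitem[WA90]{WA} J.~Wehr and M.~Aizenman, \emph{Fluctuations of extensive functions of quenched random couplings}, J. Statist. Phys. 60 (1990).

\end{thebibliography}

\end{document}
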